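\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\ACC}{\mathsf{ACC}^0}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title{The Power of Short Programs over Finite Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Separating $\ACC$ from $\NC$ amounts to showing that programs over a solvable
monoid need superpolynomial length to multiply in a non-solvable group. The best
general lower bound we know of, due to Barrington and Straubing, is
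$\Omega(n\log\log n)$. First, we raise it to $\Omega(n\log^2 n)$, beyond the
$\Omega(n\log n)$ bound known for majority. The same bound holds for
constant-depth formulas with arbitrary symmetric gates. Second, we show that
programs over any finite monoid need length $\Omega(n\log n/\log\log n)$ to
count with a threshold or a period that the monoid does not have, and we prove
that this general bound is optimal. It applies in particular to
$\mathrm{AND}$ over every finite group. Finally, we deduce that the conjectured
description of the regular languages recognised by programs over solvable
monoids holds for programs of length $o(n\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

A program over a finite monoid reads letters of its input in a prescribed order,
turns each into an element of the monoid, and multiplies these elements. By the
work of Barrington~\cite{Bar89} and of Barrington and Thérien~\cite{BT88},
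programs of polynomial length over any non-solvable group capture $\NC$, whereas
those over solvable monoids capture $\ACC$. The main conjectures on the
subclasses of $\NC$ thereby become statements about regular
languages~\cite{MPT91,Str94}. They assert that, in polynomial length,
\begin{enumerate}
\item[(A)] a solvable monoid cannot multiply in a non-solvable group;
\item[(B)] a solvable monoid cannot count modulo a prime that divides the order
of none of its groups;
\item[(C)] a solvable group cannot compute $\mathrm{AND}$.
\end{enumerate}

One way to approach these conjectures is to restrict the monoid. This has
succeeded for monoids whose groups are all $p$-groups for one prime
$p$~\cite{Raz87,Smo87} and for some groups of simple structure~\cite{BST90};
see~\cite{Tom26} for recent work on the related depth-two circuits. It has also
led to a close study of small varieties~\cite{GMS17,Gro19}. In particular,
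Grosshans~\cite{Gro19} showed that programs over $\mathcal J$-trivial monoids
recognise unexpected regular languages just by reading each letter a few times.

In this article we restrict the length instead, and ask how many readings of
each letter are needed before a program can acquire a counting or
group-theoretic ability that its monoid lacks. The closest earlier work is that
of Barrington and Straubing~\cite{BS95}. They proved, by a Ramsey argument, a
lower bound of $\Omega(n\log\log n)$ for problem~(A) and for counting problems
such as unbounded thresholds. Cai and Lipton~\cite{CL94} proved the same bound
for $\mathrm{AND}$ over finite groups. For majority, the bound
$\Omega(n\log n/\log\log n)$ of~\cite{A+86} was soon improved to
$\Omega(n\log n)$~\cite{AM88,BPRS90}, where it has remained (see~\cite{LRT22}).
Larger bounds are known for other functions, by counting
subfunctions~\cite{Nec66} or through multiparty communication~\cite{BNS92}. But
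these bounds, like those for majority, hold over all finite monoids at once. They
cannot apply to a regular language, which has programs of linear length over its
syntactic monoid.

We prove three results. The first and main one is a lower bound of
$\Omega(n\log^2 n)$ for problem~(A) (Theorem~\ref{thm:main} and
Corollary~\ref{cor:main}). To our knowledge, no bound beyond $n\log n$ was known
for any regular language against all solvable monoids. The second is a lower
bound of $\Omega(n\log n/\log\log n)$ for problems~(B) and~(C) and for
thresholds, which does not require solvability (Theorem~\ref{thm:count}). This
order of growth cannot be improved in general: there is a fixed monoid over which
the optimal length for ``at least four ones'' is $\Theta(n\log n/\log\log n)$
(Theorem~\ref{thm:tight}). The third is the resulting description of the regular
languages recognised by short programs (Corollary~\ref{cor:reg}). The
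conjectures themselves, which concern all polynomial lengths, remain open.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes notation and states the classical theorems we
use. Section~\ref{sec:solv} proves the main lower bound and
Section~\ref{sec:count} treats counting. Section~\ref{sec:reg} draws the
consequences for regular languages, and Section~\ref{sec:concl} lists some open
questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Monoids, languages and programs}

\paragraph{Conventions.}
We write $[n]=\{1,\dots,n\}$ and take logarithms in base $2$. Monoids other than
free ones are finite. A semigroup is \emph{solvable} if every group it contains
is solvable. Every monoid satisfies an identity $x^a=x^{a+p}$ with $a\ge0$,
$p\ge1$, where one can take for $p$ the least common multiple of the orders of
its groups. For a group one can take $a=0$. The \emph{word problem} of a group
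$G$ is the set of words over the alphabet $G$ whose product is $1$.

\paragraph{Stable semigroups.}
Let $L\subseteq\Sigma^*$ be regular, with syntactic morphism $\eta$. There is
$s\ge1$ with $\eta(\Sigma^s)=\eta(\Sigma^{2s})$, and $S=\eta(\Sigma^s)$ is the
\emph{stable semigroup} of $L$. For a variety of monoids $\V$, we write
$\mathcal L(\mathbf Q\V)$ for the class of regular languages with $S^1\in\V$.

\paragraph{Programs.}
A \emph{program} over $M$ on $\Sigma^n$ is a sequence
$P=(i_1,f_1)\cdots(i_l,f_l)$ of instructions, with $i_t\in[n]$ and
$f_t\colon\Sigma\to M$. Its \emph{length} is $l$, its $t$-th instruction
\emph{reads} position $i_t$, and its output on $w$ is
$P(w)=f_1(w_{i_1})\cdots f_l(w_{i_l})$. It \emph{determines} a function $F$ if
$P(w)=P(w')$ implies $F(w)=F(w')$. A sequence of programs over $M$, one for each
input length, \emph{recognises} $L$ if each of them determines membership in $L$.

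\subsection{Decomposition theorems}

\paragraph{Cascades.}
A \emph{cascade program} of \emph{height} $d$ and \emph{width} $q$ has registers
$R_1,\dots,R_d$, each with at most $q$ possible values and a fixed initial value.
Each register is either a \emph{counter}, with values in a cyclic group, or a
\emph{latch}. The program performs a sequence of steps, whose number is its
length. Each step reads a prescribed input position and updates all registers. A
counter is updated by adding an element to it. A latch is either left unchanged
or overwritten by some value. The operation applied to $R_\ell$ is an arbitrary
function of the number of the step, the letter read, and the contents of
$R_1,\dots,R_{\ell-1}$ before the step. The output is the final contents of all
registers.

The Krohn--Rhodes theorem says that an automaton with solvable transition monoid
is a homomorphic image of a subautomaton of a cascade of cyclic counters and
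two-state reset automata. Applied to the right action of $M$ on itself, it gives
the following.

\begin{theorem}[\cite{KR65}]
\label{thm:KR}
For every solvable monoid $M$ there are $d$ and $q$ such that the output of any
program over $M$ is determined by a cascade program of the same length, of height
$d$ and width $q$.
\end{theorem}

\paragraph{Factorisation trees.}
Consider an ordered tree whose leaves are, from left to right, the letters of a
word over $M$. We identify a node with the interval of leaves below it, and call
the product of these leaves its \emph{value}.

\begin{theorem}[\cite{Sim90}]
\label{thm:Simon}
For every monoid $M$ there is $h$ such that every non-empty word over $M$ has
such a tree of height at most $h$, in which every internal node has either two
children, or at least three children that all have the same idempotent value.
\end{theorem}

We also use the fact that every non-abelian finite simple group contains an
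involution~\cite{FT63}.

\section{Non-solvable Groups over Solvable Monoids}
\label{sec:solv}

We prove the lower bound for cascade programs, even with registers that grow
with the input.

\begin{theorem}
\label{thm:main}
Let $H$ be a non-abelian finite simple group and $d\ge1$. There is
$\varepsilon>0$ such that, for all large $n$, every cascade program on $H^n$ of
height $d$ and width $n^2$ that determines whether the product of its input is
$1$ has length at least $\varepsilon n\log^2 n$.
\end{theorem}

In the next statement, a leaf of a formula may test any property of one input
letter, and the size of a formula is its number of nodes.

\begin{corollary}
\label{cor:main}
The word problem of a non-solvable group $G$ requires
\begin{enumerate}
\item programs of length $\Omega(n\log^2 n)$ over any solvable monoid;
\item size $\Omega(n\log^2 n)$ in constant-depth formulas with arbitrary
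symmetric gates of unbounded fan-in.
\end{enumerate}
\end{corollary}

\begin{proof}
Some subgroup $G'$ of $G$ has a non-abelian simple quotient $H=G'/N$. Lift each
element of $H$ to $G'$. A word over $H$ has product $1$ exactly when its lift,
followed by some letter of $N$, has product $1$ in $G$. So it suffices to treat
$H$, after replacing the monoid by its $|N|$-th power, or the formula by a
disjunction of $|N|$ formulas. The first item then follows from
Theorems~\ref{thm:KR} and~\ref{thm:main}.

For the second, evaluate a formula of size $s<n^2$ in depth-first order. Let the
level of a gate be the height of its subtree. For each level $\ell$, use a counter
$C_\ell$ modulo $s+1$ and a latch $D_\ell$, in the order $C_1,D_1,C_2,D_2,\dots$
On entering a gate of level $\ell$, copy $C_\ell$ to $D_\ell$. On leaving a node
other than the root, add its value to the counter of its parent's level. When a
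gate of level $\ell$ is left, $C_\ell-D_\ell$ is its number of true inputs, which
gives its value. This is a cascade program of constant height and length at most
$2s$.
\end{proof}

The idea of the proof of Theorem~\ref{thm:main} is as follows. We cut the program
into intervals and distribute input positions among $r$ players, so that each
interval misses one player. If the contents of $R_1,\dots,R_{\ell-1}$ at the cuts
are known, the effect of many consecutive intervals on $R_\ell$ can be described
by $r$ short messages, each independent of one player. Such messages say almost
nothing about a generalised inner product, and that function can be written in
$H$. These ingredients come from Babai, Nisan and Szegedy~\cite{BNS92} and from
Barrington~\cite{Bar89}; see also~\cite{RTT98}. We use one layer of inner products
for each register.

The difficulty is that fixing the lower registers at all cuts restricts the input
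to a set that is too sparse for the usual discrepancy bound, and that is not a
product. We overcome this by changing the input distribution at each layer.

\subsection{Cubes in an arbitrary set}

Let $Y=Y_1\times\dots\times Y_r$ be finite. For $y,y'\in Y$ and
$\omega\in\{0,1\}^r$, let $y^\omega$ have $j$-th coordinate $y_j$ if $\omega_j=0$
and $y'_j$ otherwise. The pair $(y,y')$ is a \emph{cube of} $A\subseteq Y$ if all
its \emph{vertices} $y^\omega$ belong to $A$. A non-empty set has cubes, since we
allow $y=y'$.

For $A=Y$, the next inequality is the usual one of multiparty communication
complexity~\cite{BNS92,CT93}. Its proof only needs what is called reflection
positivity in statistical mechanics~\cite{FILS78}. It therefore holds in every
set $A$, with no loss depending on the density of $A$. Note that $y$ need not be
uniform in $A$.

\begin{lemma}
\label{lem:cube}
Let $(y,y')$ be a uniformly random cube of a non-empty set $A\subseteq Y$. Let
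$f\colon Y\to\mathbb R$, and for each $j\in[r]$ let $c_j\colon Y\to[-1,1]$ be
independent of the $j$-th coordinate. Then
\[
\Bigl|\E\Bigl[f(y)\prod_{j=1}^r c_j(y)\Bigr]\Bigr|^{2^r}
\le \E\Bigl[\prod_{\omega\in\{0,1\}^r}f(y^\omega)\Bigr].
\]
Moreover, if $A$ is partitioned into at most $q$ parts, then all vertices lie in
the same part with probability at least $q^{-2^r}$.
\end{lemma}

\begin{proof}
Fix $j$ and condition on all $y_i,y'_i$ with $i\ne j$. Being a cube of $A$ then
means that $y_j$ and $y'_j$ both lie in one and the same subset of $Y_j$. So they
are conditionally independent and identically distributed. For $0\le j\le r$, put
\[
Q_j=\E\Bigl[\prod_{\omega\in\{0,1\}^j\times\{0\}^{r-j}}
\Bigl(f(y^\omega)\prod_{i>j}c_i(y^\omega)\Bigr)\Bigr].
\]
In $Q_{j-1}$, the factors involving $c_j$ are fixed by the conditioning and have
absolute value at most $1$. Let $G(y_j)$ be the product of the other factors. By
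the Cauchy--Schwarz inequality, $Q_{j-1}^2\le\E[G(y_j)G(y'_j)]=Q_j$. Hence
$|Q_0|^{2^r}\le Q_r$, which is the inequality. For the last assertion, take all
$c_j=1$ and let $f$ be the indicator of the part most likely to contain $y$.
\end{proof}

\subsection{A tree of inner products}

We need two lemmas to place the hard instance in the input. The first is
Barrington's commutator construction.

\begin{lemma}
\label{lem:and}
For all $r\ge1$ and $g\in H$ there is a sequence
$W(g)=(j_1,g_1)\cdots(j_s,g_s)$, with $s\le(4|H|)^r$, $j_i\in[r]$ and each $g_i$
an involution, such that
\[
g_1^{z_{j_1}}\cdots g_s^{z_{j_s}}=g^{z_1\cdots z_r}
\qquad\text{for all } z\in\{0,1\}^r.
\]
\end{lemma}

\begin{proof}
Since $H$ is simple and non-abelian, each element is a product of at most $|H|$
involutions, and also of at most $|H|$ commutators. The first fact settles $r=1$.
For the inductive step, put $Z=z_1\cdots z_{r-1}$ and apply to each commutator the
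equality
$u^Zv^{z_r}(u^{-1})^Z(v^{-1})^{z_r}=(uvu^{-1}v^{-1})^{Zz_r}$.
\end{proof}

From now on, $r\ge2$, $k=r^2$ and $\theta=4^{-r}$, so that $(1-1/r)^k\ge\theta$.

\begin{lemma}
\label{lem:colour}
Let $X_1,\dots,X_b$ be disjoint sets of $m\ge8kb/\theta^2$ positions each, every
one of these positions being read at most $k$ times. Let $j_1,\dots,j_b\in[r]$.
Any partition of the steps into intervals can be refined by at most
$16k^2b^2/\theta^2$ cuts, and the resulting intervals coloured from $[r]$, so
that each $X_i$ contains at least $\theta m/2$ positions read in no interval of
colour $j_i$.
\end{lemma}

\begin{proof}
Let $u=\lfloor\theta^2m/(8kb)\rfloor\ge\theta^2m/(16kb)$. Cut after every $u$-th
step that reads a position of $\bigcup_iX_i$. This takes at most
$kbm/u\le16k^2b^2/\theta^2$ cuts. Colour the intervals independently and
uniformly. A position of $X_i$ avoids colour $j_i$ with probability at least
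$\theta$. Two such events are independent unless the two positions are read in a
common interval, and each position shares an interval with at most $ku$ positions
of $X_i$. The number of successful positions in $X_i$ thus has mean at least
$\theta m$ and variance at most $mku$. By Chebyshev's inequality, it is below
$\theta m/2$ with probability at most $4ku/(\theta^2m)\le1/(2b)$. A union bound
concludes.
\end{proof}

Let $r=\lfloor\delta\log n\rfloor$, where $\delta>0$ will depend only on $H$ and
$d$. Fix a cascade program on $H^n$ of height $d$, width $n^2$ and length at most
$r^2n/2$. We shall show that it does not determine whether the product is $1$. We
take $n$ large enough that $r\ge2$, that $\lceil\log n\rceil\le2^r$ and that the
length is at most $n^2$.

\paragraph{Construction.}
We build an ordered tree from its root, at level $d$, to its leaves, at level $0$.
Each node $B$ has an involution $g_B$ and a \emph{pool} of input positions. Each
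node but the root also has a \emph{player} in $[r]$. Together with level $\ell$ we
build a partition $\cJ_\ell$ of the steps into intervals. Let $b_\ell$ be the
number of nodes of level $\ell$, let $t_\ell=|\cJ_\ell|$, and set
\begin{equation}
\label{eq:param}
S_\ell=5d\,2^{rd}(t_\ell+b_\ell)\lceil\log n\rceil,
\qquad N_\ell=5\cdot4^rS_\ell .
\end{equation}

The root has an arbitrary involution. Its pool consists of $\lceil n/2\rceil$
positions read at most $k$ times each. The partition $\cJ_d$ has one interval.

Suppose that level $\ell\ge1$ is built, with pools of equal size. A node $B$ of
this level receives $N_\ell$ consecutive groups of children, called
\emph{columns}. A column has one child for each term $(j,g)$ of $W(g_B)$, in
order; this child has player $j$ and involution $g$. Cut the pool of $B$, from
left to right, into $(4|H|)^rN_\ell$ equal parts, discarding the remainder, and
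give these parts to the children in order. Apply Lemma~\ref{lem:colour} to the
parts of all nodes of level $\ell-1$, their players, and the partition
$\cJ_\ell$. This gives a coloured refinement $\cJ_{\ell-1}$. In each part, of size
$m$ say, keep as the new pool $\lceil\theta m/2\rceil$ positions that avoid the
colour of its player.

Finally, choose one position in the pool of each leaf and identify the leaf with
that position. Let $V$ be the set of leaves. Their order in the tree is their
order in the input.

To see that the pools are large enough, observe that
\[
N_\ell\le b_{\ell-1}\le(4|H|)^rN_\ell b_\ell,
\qquad t_{\ell-1}\le t_\ell+16k^2b_{\ell-1}^2/\theta^2 .
\]
With~\eqref{eq:param}, this shows that all $b_\ell$, $t_\ell$, $N_\ell$ are
$2^{O(r)}$, with constants depending only on $H$ and $d$. Pools shrink by a factor
$2^{O(r)}$ at each level, and Lemma~\ref{lem:colour} requires parts of size
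$2^{O(r)}$. So the construction succeeds when $\delta$ is small enough.

For a leaf $v$ and $\ell\in[d]$, let $\pi_\ell(v)$ be the player of its ancestor of
level $\ell-1$ (which is $v$ itself if $\ell=1$). The functions
$\pi_{\ell+1},\dots,\pi_d$ are constant on the leaves below a node $B$ of level
$\ell$, and we write $\pi_i(B)$ for these constants. By construction,
\begin{equation}
\label{eq:blind}
\text{an interval of $\cJ_{\ell-1}$ of colour $j$ reads no leaf $v$ with
$\pi_\ell(v)=j$.}
\end{equation}

\paragraph{Bits.}
An \emph{assignment} $x\in\{0,1\}^V$ stands for the input with letter $g_v^{x_v}$
at each $v\in V$ and letter $1$ elsewhere. Let $B(c,j)$ be the first child of $B$
in column $c$ with player $j$; it exists because $g_B\ne1$. Define the \emph{bit}
of a node by $\beta_v(x)=x_v$ for a leaf and, at level $\ell\ge1$, by
\[
\beta_B(x)=\sum_{c=1}^{N_\ell}\prod_{j=1}^r\beta_{B(c,j)}(x)\bmod2 .
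\]
Say that $x$ is \emph{tied at level $\ell$} if, in each column of each node of
level $\ell$, children with the same player have the same bit. Suppose that $x$ is
tied at all levels. By Lemma~\ref{lem:and} and induction, the letters at the
leaves below $B$ then have product $g_B^{\beta_B(x)}$. In particular, the input
has product $1$ if and only if the bit of the root is $0$.

\paragraph{Traces.}
Let $\Lambda_\ell(x)$ list the contents of $R_1,\dots,R_\ell$ at the end of each
interval of $\cJ_\ell$, in the run on $x$. It takes at most $n^{2dt_\ell}$ values.
The function $\Lambda_0$ is constant and $\Lambda_d$ is the output.

\begin{lemma}
\label{lem:messages}
Let $\ell\in[d]$ and let $\lambda$ be a value of $\Lambda_{\ell-1}$. There are
functions $m_1,\dots,m_r$ on $\{0,1\}^V$, each with at most $n^{5t_\ell}$ values,
such that $m_j$ is independent of the leaves $v$ with $\pi_\ell(v)=j$, and
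$m_1(x),\dots,m_r(x)$ determine $\Lambda_\ell(x)$ among the assignments with
$\Lambda_{\ell-1}(x)=\lambda$.
\end{lemma}

\begin{proof}
For $J\in\cJ_{\ell-1}$, let $\tau_J(x)$ be the operation that the steps of $J$
perform on $R_\ell$ when $R_1,\dots,R_{\ell-1}$ start with the contents prescribed
by $\lambda$ (the initial contents, if $J$ is the first interval). For each
$I\in\cJ_\ell$, the value $m_j(x)$ records the following about the intervals
$J\subseteq I$ of colour $j$. If $R_\ell$ is a counter, it records the total amount
added by the $\tau_J(x)$. If $R_\ell$ is a latch, it records the last $J$ for which
$\tau_J(x)$ overwrites, if there is one, and the value written.

There are at most $n^4+1\le n^5$ possibilities for each $I$, and the independence
follows from~\eqref{eq:blind}. When $\Lambda_{\ell-1}(x)=\lambda$, the $r$ records
give the effect of each $I$ on $R_\ell$. The rest of $\Lambda_\ell(x)$ is part of
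$\lambda$.
\end{proof}

\subsection{The trace does not reveal the bits}

We now define the input distributions. An \emph{array} is a function
$X\colon V\times\{0,1\}^d\to\{0,1\}$. For
$\omega^1,\dots,\omega^d\in\{0,1\}^r$, it yields the assignment
\[
X[\omega^1,\dots,\omega^d]\colon\quad
v\longmapsto X\bigl(v,\omega^1_{\pi_1(v)},\dots,\omega^d_{\pi_d(v)}\bigr).
\]
Consider, for $\ell\in[d]$, the following condition on $X$.
\begin{enumerate}
\item[$(C_\ell)$] For every choice of $\omega^{\ell+1},\dots,\omega^d$, the $2^r$
assignments
\[
X[0,\dots,0,\omega,\omega^{\ell+1},\dots,\omega^d],\qquad\omega\in\{0,1\}^r,
\]
are tied at level $\ell$ and have the same value of $\Lambda_{\ell-1}$.
\end{enumerate}
For $0\le\ell\le d$, let $\cX_\ell$ be the set of arrays satisfying
$(C_1),\dots,(C_\ell)$. It contains the zero array.

For a node $B$ of level $\ell$ and $\gamma\in\{0,1\}^{d-\ell}$, let
$\beta_{B,\gamma}(X)$ be the bit of $B$ in the assignment
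$v\mapsto X(v,0^\ell\gamma)$. Let $\bb_\ell(X)$ be the vector of all these bits; it
has $b_\ell2^{d-\ell}\le S_\ell$ entries. Finally, let
\[
T_\ell(X)=\bigl(\Lambda_\ell(X[0,\dots,0,\omega^{\ell+1},\dots,\omega^d])
\bigr)_{\omega^{\ell+1},\dots,\omega^d}.
\]
A \emph{character} of a vector of bits is $-1$ raised to the sum of a fixed set of
its entries. It is non-trivial if that set is non-empty. The following is the main
lemma.

\begin{lemma}
\label{lem:main}
Let $0\le\ell\le d$, let $X$ be uniform in $\cX_\ell$ and let $\chi$ be a
non-trivial character. Then
\[
\sum_\tau\Bigl|\E\bigl[\chi(\bb_\ell(X))\,\one_{T_\ell(X)=\tau}\bigr]\Bigr|
\le2^{-4S_\ell}.
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$.

\paragraph{Base case.}
The vector $\bb_0(X)$ lists all entries of $X$, so it is uniform, and $T_0$ is
constant. The sum is $0$.

\paragraph{Inductive step.}
Let $\ell\ge1$ and write $S=S_{\ell-1}$.

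\smallskip\noindent\emph{Arrays as cubes.}
Let $Y$ be the set of functions $V\times\{0,1\}^{d-1}\to\{0,1\}$, seen as arrays
whose $\ell$-th binary index has been deleted. Sorting the leaves according to
$\pi_\ell$ writes it as $Y=Y_1\times\dots\times Y_r$. An array $X$ is the same
thing as a pair $(y,y')\in Y^2$, obtained by setting the $\ell$-th index to $0$ and
to $1$. With the obvious notation,
\[
X[\omega^1,\dots,\omega^d]
=y^{\omega^\ell}[\omega^1,\dots,\omega^{\ell-1},\omega^{\ell+1},\dots,\omega^d].
\]
For $i<\ell$, condition $(C_i)$ makes the same requirement of each vertex
$y^{\omega^\ell}$ separately. Hence $\cX_{\ell-1}$ is the set of cubes of some
$A\subseteq Y$.

Call the $2^{r(d-\ell)}$ assignments $y[0,\dots,0,\omega^{\ell+1},\dots,\omega^d]$
the \emph{main assignments} of $y\in Y$, and let $\Lambda(y)$ list their values of
$\Lambda_{\ell-1}$. Let $A_\lambda$ be the set of those $y\in A$ with
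$\Lambda(y)=\lambda$ whose main assignments are all tied at level $\ell$. Then
$\cX_\ell$ is the disjoint union, over $\lambda$, of the sets of cubes of
$A_\lambda$.

\smallskip\noindent\emph{The effect of imposing $(C_\ell)$.}
We split $(C_\ell)$ in two. The first part is the event $F$ that $\Lambda(y^\omega)$
is the same for all $\omega$. It is determined by $T_{\ell-1}(X)$. Since $\Lambda$
takes at most $n^{2dt_{\ell-1}2^{r(d-\ell)}}$ values, Lemma~\ref{lem:cube}
and~\eqref{eq:param} give $\Pr_{\cX_{\ell-1}}(F)\ge2^{-S}$.

The second part concerns ties. The bit of a node $B'$ of level $\ell-1$ in
$X[0,\dots,0,\omega^\ell,\dots,\omega^d]$ is $\beta_{B',\gamma}(X)$, where
$\gamma=(\omega^i_{\pi_i(B')})_{i\ge\ell}$. Two siblings with the same player have
the same $\pi_\ell,\dots,\pi_d$. So the second part says that $\bb_{\ell-1}(X)$
lies in the set $U$ defined by the equations
$\beta_{B',\gamma}=\beta_{B'',\gamma}$, for all $\gamma$ and all siblings $B',B''$
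with the same column and player.

Let $G$ be any function of $\bb_{\ell-1}$ with values in $[-1,1]$, and let
$\overline G$ be its mean over all vectors of bits. It is a combination of at most
$2^S$ characters, with coefficients in $[-1,1]$. The inductive hypothesis thus
gives
\begin{equation}
\label{eq:indep}
\Bigl|\E_{\cX_{\ell-1}}\bigl[\one_F\,G(\bb_{\ell-1})\bigr]
-\Pr\nolimits_{\cX_{\ell-1}}(F)\,\overline G\Bigr|\le2^{-3S}.
\end{equation}
Taking $G=\one_U$ shows that $(C_\ell)$ has probability at least
$2^{-2S}-2^{-3S}\ge2^{-2S-1}$ in $\cX_{\ell-1}$. Now let $\Delta$ be any function
of $\bb_{\ell-1}$ with values $\pm1$, and let $\Delta_U$ be its mean over $U$.
Apply~\eqref{eq:indep} to $G=\one_U\cdot(\Delta-\Delta_U)/2$, which has mean $0$,
and divide by the probability of $(C_\ell)$. We obtain
\begin{equation}
\label{eq:delta}
\E_{\cX_\ell}\bigl[\Delta(\bb_{\ell-1})\bigr]\le\Delta_U+4\cdot2^{-S}.
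\end{equation}

\smallskip\noindent\emph{The product over a cube.}
The vector $\bb_\ell(X)$ depends only on $y$, so we may write
$\chi(\bb_\ell(X))=f(y)$. Let $Z\ne\emptyset$ be the set of pairs $(B,\gamma)$
defining $\chi$. All leaves below $B(c,j)$ have $\pi_\ell=j$, so
\[
f(y^\omega)=\prod_{(B,\gamma)\in Z}\ \prod_{c=1}^{N_\ell}
(-1)^{\prod_{j}\beta_{B(c,j),\,\omega_j\gamma}(X)}.
\]
Multiplying over $\omega$ gives
\[
\prod_\omega f(y^\omega)=\prod_{(B,\gamma)\in Z}\ \prod_{c=1}^{N_\ell}
(-1)^{\prod_{j}\left(\beta_{B(c,j),\,0\gamma}(X)+\beta_{B(c,j),\,1\gamma}(X)\right)}.
\]
This is a function $\Delta$ of $\bb_{\ell-1}(X)$. The bits appearing in it are
independent and uniform under the uniform distribution on $U$. Therefore
\[
\Delta_U=(1-2^{1-r})^{|Z|N_\ell}\le2^{-2N_\ell/2^r}.
\]
As $S\ge5b_{\ell-1}\ge N_\ell+2$ and $N_\ell\ge2^r$,
inequality~\eqref{eq:delta} yields
\begin{equation}
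\label{eq:box}
\E_{\cX_\ell}\Bigl[\prod_\omega f(y^\omega)\Bigr]
\le2^{-2N_\ell/2^r}+2^{-N_\ell}\le2^{-N_\ell/2^r}.
\end{equation}

\smallskip\noindent\emph{Accounting for the trace.}
Take $X$ uniform in $\cX_\ell$ and condition on $\Lambda(y)=\lambda$. Then $X$ is a
uniform cube of $A_\lambda$. Let $D_\lambda$ be the conditional expectation of
$\prod_\omega f(y^\omega)$, which is non-negative by Lemma~\ref{lem:cube}.

Apply Lemma~\ref{lem:messages} to each main assignment of $y$ and collect the
functions of index $j$ into one. We get $r$ functions on $Y$, the $j$-th
independent of $y_j$, that together determine $T_\ell(X)$ when $y\in A_\lambda$.
They have at most $n^{5t_\ell r2^{r(d-\ell)}}\le2^{S_\ell}$ joint values. The
indicator of one joint value is a product $\prod_jc_j(y)$ as in
Lemma~\ref{lem:cube}. So, conditionally on $\lambda$, the sum in the statement is at
most $2^{S_\ell}D_\lambda^{1/2^r}$. By the triangle inequality, concavity
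and~\eqref{eq:box}, the unconditional sum is at most
\[
2^{S_\ell}\bigl(\E_\lambda D_\lambda\bigr)^{1/2^r}
\le2^{S_\ell-N_\ell/4^r}=2^{-4S_\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $X\in\cX_d$, the assignment $x=X[0,\dots,0]$ is tied at all levels. The vector
$\bb_d(X)$ is just the bit of the root in $x$, and $T_d(X)$ is the output of the
program on $x$. If the output determined whether the product is $1$, it would
determine this bit. The sum in Lemma~\ref{lem:main} for $\ell=d$ would then equal
$1$, a contradiction. So any correct program has length greater than
$\lfloor\delta\log n\rfloor^2n/2$.
\end{proof}

\section{The Length Needed to Count}
\label{sec:count}

We now consider arbitrary monoids, and ask at what length a program can escape an
identity $x^a=x^{a+p}$.

\subsection{Lower bound}

\begin{theorem}
\label{thm:count}
Let $M$ satisfy $x^a=x^{a+p}$. There is $\varepsilon>0$ such that the following
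holds for all large $n$. For every program $P$ over $M$ on $\{0,1\}^n$ of length at
most $\varepsilon n\log n/\log\log n$, and every $j$ with $a\le j\le n-a-p$, there
are an input with $j$ ones and an input with $j+p$ ones on which $P$ has the same
output.
\end{theorem}

Like Barrington and Straubing~\cite{BS95}, we look for a few positions that the
program treats alike. We replace their Ramsey argument by a descent in a
factorisation tree, in the spirit of the proof of the sunflower lemma~\cite{ER60}.
Write $1_T$ for the input whose ones are at the positions in $T$.

\begin{proposition}
\label{prop:normal}
For every monoid $M$ there is $c$ with the following property. Let $k,m\ge2$, let
$P$ be a program over $M$ on $\{0,1\}^n$, and let $X_0$ be a set of at least
$(km)^{ck}$ positions, each read at most $k$ times. Then there are
$Y\subseteq X_0$ of size $m$ and $u_0,g_1,u_1,\dots,g_t,u_t\in M$ such that
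\[
P(1_T)=u_0\,g_1^{|T|}\,u_1\cdots g_t^{|T|}\,u_t
\qquad\text{for all }T\subseteq Y.
\]
\end{proposition}

\begin{proof}
We may assume that $P$ is not empty. Let $z$ be the word over $M$ output by its
instructions on the zero input. Fix a tree of height at most $h$ for $z$, as in
Theorem~\ref{thm:Simon}.

\paragraph{Types.}
The \emph{type} of a position records:
\begin{itemize}
\item how many instructions read it, and what each outputs on letter $1$;
\item the product of $z$ strictly between any two consecutive such instructions;
\item for each such instruction and each depth, the products of $z$ before and
after the instruction within its ancestor of that depth, if there is one.
\end{itemize}
There are at most $c_1^k$ types, where $c_1$ depends only on $M$. Let
$X\subseteq X_0$ be a largest set of positions of one type, each read $k'$ times. If
$k'=0$, any $m$ of them will do, with $t=0$. So assume $k'\ge1$.

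\paragraph{Descent.}
A \emph{frame} for $X$ is a sequence of disjoint intervals $I_1<\dots<I_t$ of
instructions with the following properties. Each $I_j$ is a union of consecutive
children of a specified node $v_j$, which we call the \emph{cells} of $I_j$.
Moreover, every position of $X$ is read exactly $k_j\ge1$ times in $I_j$, where
$\sum_jk_j=k'$. The \emph{weight} of the frame is
$t+\sum_jk_j\operatorname{depth}(v_j)$, which is at most $k(h+1)$. The \emph{span}
of $x\in X$ in $I_j$ is the smallest interval of cells containing all instructions
of $I_j$ that read $x$.

Start with the frame consisting of the whole program, with the root as its node.
Put $K=2km^2$. Suppose that some cell $u$ of some $I_j$ lies in the spans of at
least $|X|/K$ positions. Split $I_j$ into the part before $u$, the cell $u$, and the
part after $u$. At least $|X|/(K(k+1)^2)$ of those positions agree on how many times
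they are read in each of the three parts. Keep only them, and replace $I_j$ by the
parts in which they are read. The outer parts keep the node $v_j$. The middle part,
if retained, gets the node $u$; this is not a leaf as long as two positions remain.

Since $u$ lay in the spans, either at least two parts are retained or $u$ alone is.
In both cases the weight increases. The process therefore stops after at most
$k(h+1)$ rounds. For $c$ large enough,
\[
(km)^{ck}\ge2c_1^k\bigl(K(k+1)^2\bigr)^{k(h+1)},
\]
so at least two positions always remain. At the end, every cell lies in fewer than
$|X|/K$ spans. Each $I_j$ then has more than $K\ge3$ cells, so its cells all have
the same idempotent value $e_j$.

\paragraph{Choice of $Y$.}
Draw $m$ positions from $X$ independently and uniformly. The probability that one
of their spans contains the first or last cell of some $I_j$ is less than $2km/K$.
If two spans overlap or are adjacent, then one of them contains the first cell of the
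other or the cell just before it. This happens somewhere with probability less than
$2km(m-1)/K$. The two bounds add up to $1$, so some draw avoids both events. Its
positions are distinct; let $Y$ be the set of them.

Evaluate $I_j$ on $1_T$, for $T\subseteq Y$. A cell outside the spans of $Y$ has
value $e_j$. The span of $y\in Y$ reads no other position of $Y$. Its value is $e_j$
if $y\notin T$. If $y\in T$, its value is an element $s_j$ determined by the type of
$y$, the numbers $k_1,\dots,k_j$ and the depth of $v_j$, and hence independent of
$y$. Every span has a cell outside all these spans on either side. So $I_j$ evaluates
to $e_j(e_js_je_j)^{|T|}$. Instructions outside the frame do not read $Y$, and the
proposition follows with $g_j=e_js_je_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Exchanging the letters $0$ and $1$ replaces $j$ by $n-j-p$, so we may assume
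$j\le n/2$. Let $m=a+p+2$ and $k=\lceil2\varepsilon\log n/\log\log n\rceil$. At least
$n/2$ positions are read at most $k$ times. For $\varepsilon$ small and $n$ large, we
have $k\ge2$ and $(km)^{ck}\le\sqrt n$. Let $X_0$ consist of $\lceil\sqrt n\rceil$
such positions. Fix $j-a$ other positions to $1$, making their instructions
constant. Apply Proposition~\ref{prop:normal} and compare a subset of $Y$ of size $a$
with one of size $a+p$.
\end{proof}

\begin{corollary}
\label{cor:count}
Let $M$ satisfy $x^a=x^{a+p}$. Programs over $M$ need length
$\Omega(n\log n/\log\log n)$ to decide
\begin{enumerate}
\item whether there are at least $t$ ones, for any $t=t(n)$ with $a<t\le n-a$;
\item whether the number of ones is divisible by $q$, for any fixed $q$ not dividing
$p$.
\end{enumerate}
In particular, this bound holds for $\mathrm{AND}$ over every finite group.
\end{corollary}

\begin{proof}
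In Theorem~\ref{thm:count}, take $j=\min(t-1,n-a-p)$ for the first item and $j=aq$
for the second. For a group, use the first item with $a=0$ and $t=n$.
\end{proof}

For instance, the monoid of all maps on $w$ points satisfies $x^{w-1}=x^{w-1+w!}$.
So ``at least $w$ ones'' has oblivious branching programs of length $n$ in width
$w+1$, but needs length $\Omega(n\log n/\log\log n)$ in width $w$.

\subsection{Upper bound}

One might expect the factor $\log\log n$ in Theorem~\ref{thm:count} to be an artefact
of the proof. We now show that it is not.

\begin{theorem}
\label{thm:tight}
There is a monoid satisfying $x^3=x^4$ over which the words of $\{0,1\}^*$ with at
least four ones are recognised by programs of length $O(n\log n/\log\log n)$. This
length is optimal for that monoid.
\end{theorem}

\begin{proof}
Optimality is given by Corollary~\ref{cor:count}. Let $k$ be least with $k!\ge n$, so
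that $k=O(\log n/\log\log n)$. Identify the positions with the first $n$ permutations
of $[k]$, written as words and ordered lexicographically. The positions with a given
prefix $v$ form an interval $I(v)$.

Let $x_1<\dots<x_s$ be the positions holding a one. For $i<s$, let $v$ be the longest
common prefix of $x_i$ and $x_{i+1}$, and let $j$ be the symbol following $v$ in
$x_i$. We call $|v|$ the \emph{depth} of $i$ and $j$ its \emph{name}. The program
makes $2k$ passes. Each has $O(n)$ instructions, which for now output words.

\paragraph{Depth passes.}
For $\ell\in[k]$, go through the positions in order. Output $\mathtt a$ for each one,
and output $\mathtt b$ between any two neighbouring positions whose prefixes of
length $\ell$ differ. The pass \emph{succeeds} if the result belongs to the language
$A\subseteq\{\mathtt a,\mathtt b\}^*$ of words that have at least four $\mathtt a$'s,
the factor $\mathtt{aa}$ and the scattered subword $\mathtt{aba}$.

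\paragraph{Name passes.}
For $j\in[k]$, write each position as $z=v_zjv'_z$. Again go through the positions in
order. If $z$ holds a one, it causes three letters to be output: $\mathtt a$ at $z$,
then $\mathtt o$ just after the last position of $I(v_zj)$, and $\mathtt c$ just after
the last position of $I(v_z)$. After any given position, the $\mathtt o$'s precede the
$\mathtt c$'s. The pass \emph{succeeds} if the result belongs to
$B=\Gamma^*\mathtt{oa}\Gamma^*\mathtt a\Gamma^*$, where
$\Gamma=\{\mathtt a,\mathtt o,\mathtt c\}$.

We claim that the $\mathtt a$ of $x_{i+1}$ immediately follows an $\mathtt o$ if and
only if $i$ has name $j$. Suppose that it immediately follows the $\mathtt o$ of $z$.
Then $x_i\in I(v_zj)$ and $x_{i+1}\notin I(v_zj)$. The $\mathtt c$ of $z$ is still to
come, so $x_{i+1}\in I(v_z)$, and $i$ has name $j$. Conversely, suppose that $i$ has
name $j$, with common prefix $v$. The $\mathtt o$ of $x_i$ lies between the
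$\mathtt a$'s of $x_i$ and $x_{i+1}$. If the $\mathtt c$ of some $z$ also lay there, we
would have $x_i\in I(v_z)$ and $x_{i+1}\notin I(v_z)$. Then $v_z$ would begin with
$vj$, although it does not contain $j$. This proves the claim.

No letter precedes the $\mathtt a$ of $x_1$. Hence name pass $j$ succeeds if and only
if some $i\le s-2$ has name $j$.

\paragraph{Correctness.}
Accept if at least one depth pass or at least two name passes succeed. Either event
implies $s\ge4$. Conversely, let $s\ge4$. If the indices $1$ and $2$ have the same
depth, their names are the symbols of $x_1$ and $x_2$ at the first place where these
differ. So two name passes succeed. Otherwise, let $\ell$ be the larger of their
depths. In depth pass $\ell$, one of the pairs $(x_1,x_2)$ and $(x_2,x_3)$ gives the
factor $\mathtt{aa}$ and the other gives the subword $\mathtt{aba}$. So that pass
succeeds.

\paragraph{The monoid.}
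Call a language \emph{good} if, for all words $u,x,v$, it contains both or neither of
$ux^3v$ and $ux^4v$.

These two words have the same factors of length $2$ and the same subwords of length
$3$. They disagree on having four $\mathtt a$'s only if $x$ has exactly one
$\mathtt a$ and $u,v$ have none. In that case, over $\{\mathtt a,\mathtt b\}$, both
lack the subword $\mathtt{aba}$ if $x=\mathtt a$, and both lack the factor
$\mathtt{aa}$ otherwise. So $A$ is good.

Membership in $B$ is witnessed by three letters, two of them adjacent. From $ux^4v$ we
can delete a copy of $x$ containing none of them. Into $ux^3v$ we can insert a copy
without separating the adjacent ones. So $B$ is good.

Separate the passes by a new letter $\#$. Let $A'$ consist of the words in which at
least one maximal $\#$-free factor is in $A$, and $B'$ of those in which at least two
are in $B$. These regular languages are good. If $x$ has no $\#$, this follows from the
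above. Otherwise, passing from $x^3$ to $x^4$ only adds copies of maximal $\#$-free
factors that already occur at least twice. The product of the syntactic monoids of $A'$
and $B'$ therefore satisfies $x^3=x^4$. We run the depth passes in its first
coordinate and the name passes in its second, for a total length of $O(kn)$.
\end{proof}

\section{Regular Languages Recognised by Short Programs}
\label{sec:reg}

The two lower bounds translate into algebraic constraints on arbitrary regular
languages.

\begin{theorem}
\label{thm:reg}
Let $L$ be a regular language with stable semigroup $S$, recognised by a sequence of
programs over a monoid $M$.
\begin{enumerate}
\item If the length is $o(n\log^2n)$ and $M$ is solvable, then $S$ is solvable.
\item If the length is $o(n\log n/\log\log n)$ and $M$ satisfies $x^a=x^{a+p}$, then
so does the monoid $eSe$ for every idempotent $e\in S$.
\end{enumerate}
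\end{theorem}

\begin{proof}
Let $S=\eta(\Sigma^s)$. For each $x\in S$, choose $w_x\in\Sigma^s$ with
$\eta(w_x)=x$. There are finitely many pairs $(u_1,v_1),\dots,(u_q,v_q)$ such that
$\eta(w)$ is determined by which of the words $u_iwv_i$ belong to $L$. Given
$x_1\cdots x_n\in S^n$, run the program for $L$ on $u_iw_{x_1}\cdots w_{x_n}v_i$ in the
$i$-th coordinate of $M^q$. This gives programs over $M^q$ that determine the product
in $S$ and obey the same asymptotic bound on length.

If $S$ contains a non-solvable group, these programs recognise its word problem, and
the first item follows from Corollary~\ref{cor:main}. For the second, let $g\in eSe$
and use only the letters $e$ and $g$, in the roles of $0$ and $1$.
Theorem~\ref{thm:count} with $j=a$ gives $g^a=g^{a+p}$ in $eSe$.
\end{proof}

For polynomial length, the equivalence of the first and last items below is the
conjectured description of the regular languages of $\ACC[m]$~\cite{MPT91,Str94}.

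\begin{corollary}
\label{cor:reg}
Let $m\ge2$ and let $\V$ be the variety of solvable monoids whose groups have orders
dividing a power of $m$. For a regular language $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is recognised by programs of length $o(n\log n/\log\log n)$ over a monoid in
$\V$.
\item $L$ is recognised by programs of length $O(n)$ over a monoid in $\V$.
\item $L\in\mathcal L(\mathbf Q\V)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The second item implies the first. The first implies the third by
Theorem~\ref{thm:reg}, where we can take $p$ dividing a power of $m$.

Assume the third. Read the input in blocks of $s$ letters, storing the current block in
$s$ latches. After each complete block, multiply an accumulator with values in $S^1$ by
the image of the block under $\eta$. The accumulator and the last incomplete block
determine the image of the input. This is a program of linear length over a wreath
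product of $S^1$ with an aperiodic monoid, and such a product belongs to $\V$.
\end{proof}

Similarly, suppose that a regular language with a neutral letter has programs of length
$o(n\log n/\log\log n)$ over a group $G$. By Theorem~\ref{thm:reg} with $e=1$ and
$a=0$, its syntactic monoid is a group whose exponent divides that of $G$, and which is
solvable if $G$ is.

\section{Conclusion}
\label{sec:concl}

A program over a solvable monoid must read an average position $\Omega(\log^2n)$ times
to multiply in a non-solvable group. This is far from the superpolynomial bound needed to
separate $\ACC$ from $\NC$. Our proof stops at $\log^2n$ for a precise reason: with $k$
readings and $r$ players, it loses a factor $2^{O(k/r)}$ in selecting positions and a
factor $2^{O(r)}$ in Lemma~\ref{lem:cube}. The second loss is the familiar obstacle to
multiparty lower bounds with more than logarithmically many players.

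For counting, $n\log n/\log\log n$ is exactly the order of length at which programs can
first escape the one-variable identities of their monoids. We do not know whether
$\mathrm{AND}$ over a group, or counting modulo a new prime, can be shown to need more. We
also do not know whether Theorem~\ref{thm:main} has an analogue over an arbitrary monoid
that the simple group $H$ does not divide.

\end{document}
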